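\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\proof}{\noindent{\sc Proof : }}
\newcommand{\qed}{{\sc Q.e.d.}}
\newcommand{\rmks}{\medskip\noindent{\sc Remarks:}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\T}{\mathbf{T}}

\begin{document}

\title{Characteristic polynomials\\ and the $U$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Word length and conjugacy classes}
Fix a group $\Gamma$ with a finite symmetric generating set $S$, and write $\Vert\gamma\Vert$ for the word length. The {\em translation length} and the {\em stable length}
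$$
\ell(\gamma)=\min_{\eta\in\Gamma}\Vert\eta\gamma\eta^{-1}\Vert,
\qquad
[\gamma]_\infty=\lim_{m\rightarrow\infty}\frac{\Vert\gamma^m\Vert}{m}
$$
are invariant under conjugation, and $[\gamma]_\infty\leqslant\ell(\gamma)$. Following Delzant, Guichard, Labourie and Mozes \cite{DGLM}, $\Gamma$ has the {\em $U$-property} if, for some $g_1,\ldots,g_p$ in $\Gamma$ and some positive $A$ and $B$,
$$
\forall\gamma\in\Gamma,\quad \Vert\gamma\Vert\leqslant A\max_i\ell(g_i\gamma)+B.
$$
They introduced this property because it forces the orbit maps of well displacing actions to be quasi isometric embeddings. Their main theorem establishes it for groups which are Zariski dense and quasi isometrically embedded in a reductive group, over finitely many local fields.

Their proof first reduces to the product of a semisimple group and a torus. It then uses three results on proximality: the existence of irreducible representations in which $\Gamma$ has proximal elements, the theorem of Abels, Margulis and Soifer \cite{AMS} extended to several fields at once, and Benoist's comparison of the Cartan and Jordan projections of proximal elements \cite{Benoist}. The later treatments we know, of the $U$-property for linear groups \cite[Example 4.11]{KP1} or of the underlying comparison (\cite[Theorem 4.12]{GGKW}, \cite{KP2}), also go through proximality.

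This note proves the theorem, in every characteristic, without the reduction and without any of these three results (see Theorem \ref{main}). From the structure theory we keep only the Cartan decomposition. There are two observations.
\begin{itemize}
\item {\em The characteristic polynomial of $x\gamma$, for any $x$ in the ambient group, is a linear combination of those of finitely many $g_i\gamma$, with coefficients independent of $\gamma$.} This is Lagrange interpolation on a Zariski dense set (Lemma \ref{interp}).
\item {\em For a suitable $x$ in a fixed compact set, the eigenvalues of $x\gamma$ bound the size of $\gamma$.} If $\gamma=uaw$ is a Cartan decomposition and $x=(uw)^{-1}$, then $x\gamma$ is conjugate to $a$ (Lemma \ref{length}).
\end{itemize}
Thus we choose the good multiplier $x$ in the ambient group, where this is easy, and interpolation brings us back to $\Gamma$.

The first observation has classical relatives. Recovering an element $\gamma$ of an absolutely irreducible group from finitely many traces ${\rm tr}(g_i\gamma)$ is an idea of Burnside; see \cite[Proposition 4]{Steinberg} for an account. Characteristic polynomials of translates are used by Breuillard, Cornulier, Lubotzky and Meiri \cite{BCLM} to count conjugacy classes. Breuillard and Gelander \cite[Lemma 4.2]{BG} compare norms with eigenvalues of short products by algebraic means, but a given matrix may occur several times in their products. We have not found the two observations above combined elsewhere. Together they need neither irreducibility nor a nondegenerate trace form, so positive characteristic requires no separate treatment.

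In a complement (Section \ref{sec:hyp}) we give a short argument for the other class treated in \cite{DGLM}, the hyperbolic groups.

\tableofcontents

\section{Linear groups which are undistorted in their conjugacy classes}

The following is \cite[Theorem 4.1.1]{DGLM}, with the conclusion stated for the stable length. Reductive groups need not be connected.

\begin{theorem}\label{main}
Let $\G$ be a reductive group over a field $F$, and let $F\rightarrow F_v$, $v\in V$, be finitely many embeddings into local fields. Let $\Gamma$ be a finitely generated group and $\rho:\Gamma\rightarrow\G(F)$ a homomorphism such that
\begin{itemize}
\item $\rho(\Gamma)$ is Zariski dense in $\G$,
\item the induced map $\Gamma\rightarrow\prod_{v\in V}\G(F_v)$ is a quasi isometric embedding.
\end{itemize}
Then there are $g_1,\ldots,g_p$ in $\Gamma$ and positive constants $A$, $B$ such that
$$
\forall\gamma\in\Gamma,\quad \Vert\gamma\Vert\leqslant A\max_i\,[g_i\gamma]_\infty+B.
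$$
In particular $\Gamma$ has the $U$-property.
\end{theorem}

Call {\em length function} on a locally compact group a function $L\geqslant0$ which is bounded on compact sets and satisfies $L(gh)\leqslant L(g)+L(h)$. Examples are the distance $d(o,go)$ in a symmetric space or a building, the word length for a compact generating set, and the logarithm of an operator norm on ${\rm SL}_n$. Whichever of these defines the metric, the second hypothesis provides length functions $L_v$ on $\G(F_v)$ and positive constants $A_0$, $B_0$ with
\begin{equation}\label{qi}
\forall\gamma\in\Gamma,\quad \Vert\gamma\Vert\leqslant A_0\sum_{v\in V}L_v(\rho(\gamma))+B_0.
\end{equation}
We use it only in this form.

We realise $\G$ as a closed $F$-subgroup of some ${\rm SL}_n$, and write $\gamma$ for the matrix $\rho(\gamma)$. The symbols $\Vert\gamma\Vert$ and $[\gamma]_\infty$ always refer to the word metric. If $k$ is a local field, its absolute value (the usual one for $\mathbb R$ and $\mathbb C$) extends to an algebraic closure $\bar k$. For $g$ in ${\rm SL}_n(k)$, let $r(g)\geqslant1$ be the largest absolute value of an eigenvalue of $g$ in $\bar k$.

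\subsection{Interpolation of characteristic polynomials}
This paragraph uses only Zariski density.

\begin{lemma}\label{interp}
There exist $g_1,\ldots,g_p$ in $\Gamma$ and regular functions $c_1,\ldots,c_p$ in $F[\G]$ such that, for every local field $k$ containing $F$, every $x\in\G(k)$ and every $\gamma\in\Gamma$,
\begin{equation}\label{identity}
\det(t-x\gamma)=\sum_{i=1}^p c_i(x)\det(t-g_i\gamma)\quad\text{in }k[t].
\end{equation}
Consequently, with $c(x)=\sum_i\vert c_i(x)\vert$,
\begin{equation}\label{radius}
r(x\gamma)\leqslant 2^n c(x)\max_i r(g_i\gamma).
\end{equation}
\end{lemma}

\proof Let $E\subset F[\G]$ be the finite dimensional space of restrictions to $\G$ of polynomials of degree at most $n$ in the matrix entries. By density, an element of $E$ which vanishes on $\rho(\Gamma)$ is zero. The evaluations at elements of $\Gamma$ therefore span the dual $E^*$. Choose $g_1,\ldots,g_p$ whose evaluations form a basis of $E^*$, and let $c_1,\ldots,c_p$ be the dual basis of $E$. Then
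$$
\forall P\in E,\quad P=\sum_i P(g_i)\,c_i.
$$
This is an equality in $F[\G]$, so it holds at every point of $\G(k)$. Each coefficient of $\det(t-x\gamma)$, as a function of $x$, belongs to $E$. This proves (\ref{identity}).

Put $R=\max_i r(g_i\gamma)$. By (\ref{identity}), the coefficient of $t^{n-j}$ in $\det(t-x\gamma)$ has absolute value at most $c(x)\binom{n}{j}R^j$. For $j=0$ this says $c(x)\geqslant1$, so we need only consider eigenvalues $\lambda$ of $x\gamma$ with $\vert\lambda\vert\geqslant R$. For these,
$$
\vert\lambda\vert^n\leqslant c(x)\sum_{j=1}^n\binom{n}{j}R^j\vert\lambda\vert^{n-j}\leqslant 2^nc(x)\,R\,\vert\lambda\vert^{n-1},
$$
which gives (\ref{radius}). \qed

\subsection{Cartan decomposition and lengths}
This paragraph does not involve $\Gamma$. Let $\G\subset{\rm SL}_n$ be a reductive group over a local field $k$. We quote one classical result.

\begin{theorem}[Cartan decomposition]\label{cartan}
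There exist a $k$-split torus $\T\subset\G$ and a compact set $\Omega\subset\G(k)$ such that $\G(k)=\Omega\,\T(k)\,\Omega$.
\end{theorem}

For ${\rm SL}_n$ this is the singular value decomposition, or the theorem on elementary divisors. For connected $\G$ and archimedean $k$, see \cite[Theorem 7.39]{Knapp}. For connected $\G$ and non archimedean $k$, see \cite[4.4.3]{BT} or \cite[1.2 and 3.3.3]{Tits}: the middle factor there is the centraliser of a maximal split torus $\T$, in which $\T(k)$ is cocompact. If $\G$ is not connected, one enlarges $\Omega$ by finitely many translates.

\begin{lemma}\label{length}
Let $L$ be a length function on $\G(k)$. There exist a compact set $Q\subset\G(k)$ and positive constants $\alpha$, $\beta$ such that
$$
\forall g\in\G(k),\ \exists x\in Q,\quad L(g)\leqslant\alpha\log r(xg)+\beta.
$$
\end{lemma}

\proof Take $Q=(\Omega\,\Omega)^{-1}$. Write $g=uaw$ with $u,w\in\Omega$ and $a\in\T(k)$, and let $x=(uw)^{-1}$. Then $xg=w^{-1}aw$, so that
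$$
r(xg)=r(a)\quad\text{and}\quad L(g)\leqslant L(a)+2\sup_\Omega L.
$$
It remains to bound $L(a)$ by an affine function of $\log r(a)$.

Let $\chi_1,\ldots,\chi_d$ be characters identifying $\T(k)$ with $(k^*)^d$, and fix $z\in k$ with $\vert z\vert>1$. Every element of $k^*$ is a power of $z$ times an element of the compact set $\{1\leqslant\vert y\vert\leqslant\vert z\vert\}$. Hence, by subadditivity, there is a constant $C$ with
$$
L(a)\leqslant C+C\sum_{i=1}^d\big\vert\log\vert\chi_i(a)\vert\big\vert.
$$
The eigenvalues of $a$ are the values at $a$ of the weights $\lambda_1,\ldots,\lambda_n$ of $\T$ on $k^n$. Since $\T$ is a closed subgroup of ${\rm SL}_n$, these weights generate its character group and their product is $1$. So each of the characters $\chi_i$ and $\chi_i^{-1}$ is a monomial in the $\lambda_j$ with non negative exponents. If $N$ bounds the degrees of these $2d$ monomials, then $\big\vert\log\vert\chi_i(a)\vert\big\vert\leqslant N\log r(a)$ for all $i$. \qed

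\subsection{Proof of Theorem \ref{main}}\label{sec:proof}
Take $g_1,\ldots,g_p$ from Lemma \ref{interp}. Fix $v\in V$ and work over $k=F_v$. Let $M\geqslant1$ bound the operator norms of the elements of $S$ acting on $\bar k^n$ with the sup norm. For $h\in\Gamma$ and $m\geqslant1$ we have $r(h)^m=r(h^m)\leqslant M^{\Vert h^m\Vert}$, hence
\begin{equation}\label{stable}
\log r(h)\leqslant[h]_\infty\log M.
\end{equation}
Let $Q$, $\alpha$, $\beta$ be given by Lemma \ref{length} for $L_v$. The continuous function $c$ is bounded on $Q$; set $\beta'=\beta+\alpha\log(2^n\sup_Q c)$. Given $\gamma\in\Gamma$, choose $x\in Q$ as in Lemma \ref{length}. By (\ref{radius}) and then (\ref{stable}),
\begin{eqnarray*}
L_v(\gamma)&\leqslant&\alpha\log r(x\gamma)+\beta\\
&\leqslant&\alpha\max_i\log r(g_i\gamma)+\beta'\\
&\leqslant&(\alpha\log M)\max_i\,[g_i\gamma]_\infty+\beta'.
\end{eqnarray*}
The constants depend on $v$ but not on $\gamma$. Summing over $v$ and using (\ref{qi}) proves the theorem. \qed

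\rmks
\begin{itemize}
\item The index $i$ for which $r(g_i\gamma)$ is largest may vary with $v$. This is harmless, because the $U$-property only involves a maximum. It is the reason why no simultaneous statement over several fields is needed.
\item For the same reason the common field $F$ is unnecessary. The theorem holds for finitely many homomorphisms $\Gamma\rightarrow\G_v(k_v)$ with Zariski dense images, each $\G_v$ being reductive over a local field $k_v$, as soon as their product is a quasi isometric embedding. One applies Lemma \ref{interp} with $F=k_v$ for each $v$, and takes the union of the resulting families.
\item The family $(g_i)$ can be bounded in terms of $n$ alone. We have $p=\dim E\leqslant\binom{n^2+n}{n}$, and one can choose $\Vert g_i\Vert<p$. Indeed, $\Gamma$ acts linearly on $E^*$ by left translations. Let $W_m\subset E^*$ be spanned by the evaluations at elements of length at most $m$. If $W_{m+1}=W_m$, then $W_m$ is $\Gamma$-invariant, hence equal to $E^*$. Therefore $W_{p-1}=E^*$.
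\end{itemize}

\subsection{Lattices}
The application to lattices is obtained as in \cite{DGLM}.

\begin{corollary}
Let $\Gamma$ be a lattice in a finite product $\prod_v\G_v(k_v)$, where $\G_v$ is connected, almost simple and isotropic over a local field $k_v$ of characteristic zero. Suppose that $\Gamma$ is uniform, or that it is irreducible and $\sum_v{\rm rank}_{k_v}\G_v\geqslant2$. Then $\Gamma$ has the $U$-property.
\end{corollary}

\proof The group $\Gamma$ is finitely generated and quasi isometrically embedded. This is the \v{S}varc--Milnor lemma in the first case; for the second, see \cite{LMR}. Each projection of $\Gamma$ is Zariski dense by the Borel--Wang density theorem \cite[Chapter II]{Margulis}. The second remark of Paragraph \ref{sec:proof} applies. \qed

\section{A complement on hyperbolic groups}\label{sec:hyp}
This section is independent of the previous one. Estimates of the following kind are known, also in wider settings (\cite[Theorem 1.7]{Tsouvalas}, \cite[Corollary 1.8]{KP2}), and we claim no novelty here.

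\begin{proposition}\label{hyp}
Let $\Gamma$ be a hyperbolic group. If $u,v\in\Gamma$ have no common fixed point in $\partial\Gamma$, there is a constant $B$ such that
$$
\forall\gamma\in\Gamma,\quad\Vert\gamma\Vert\leqslant\max([\gamma]_\infty,[u\gamma]_\infty,[v\gamma]_\infty)+B.
$$
Moreover, every hyperbolic group has the $U$-property.
\end{proposition}

Let $d(g,h)=\Vert g^{-1}h\Vert$ and $\langle g,h\rangle=\frac12(\Vert g\Vert+\Vert h\Vert-d(g,h))$. Hyperbolicity means that, for some $\delta\geqslant0$ and all $x,y,z,w$ in $\Gamma$,
\begin{equation}\label{four}
d(x,y)+d(z,w)\leqslant\max\big(d(x,z)+d(y,w),\,d(x,w)+d(y,z)\big)+2\delta.
\end{equation}
We use the following standard facts \cite[Chapters 7 and 8]{GH}. The space $\Gamma\cup\partial\Gamma$ is compact and metrisable, and $\Gamma$ acts on it by homeomorphisms. Two sequences $(x_m)$, $(y_m)$ converging to boundary points have the same limit if and only if $\langle x_m,y_m\rangle\rightarrow\infty$. If $\Gamma$ is neither finite nor virtually $\mathbb Z$, it contains two elements with no common fixed point in $\partial\Gamma$.

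\subsection{Cancellation and stable length}
The next inequality is classical; it appears in an equivalent form in \cite{OR}.

\begin{lemma}\label{cancel}
For every $g\in\Gamma$, we have $\Vert g\Vert-[g]_\infty\leqslant2\langle g,g^{-1}\rangle+2\delta$.
\end{lemma}

\proof Let $a_m=\Vert g^m\Vert$ and $b=a_2-a_1-2\delta$. The claim is that $[g]_\infty\geqslant b$, so we may suppose $b>0$. For $m\geqslant1$, Inequality (\ref{four}) applied to $(e,g^m,g^{m-1},g^{m+1})$ reads
$$
a_m+b\leqslant\max(a_{m-1},a_{m+1}).
$$
Since $a_0\leqslant a_1$, induction gives $a_{m+1}\geqslant a_m+b$ for all $m\geqslant1$. \qed

\subsection{Proof of Proposition \ref{hyp}}
Suppose no constant $B$ exists. Then some sequence $(\gamma_m)$ satisfies $\Vert\gamma_m\Vert-[f\gamma_m]_\infty\rightarrow\infty$ for each $f\in\{e,u,v\}$. After extraction, $\gamma_m\rightarrow\xi$ and $\gamma_m^{-1}\rightarrow\eta$, with $\xi,\eta\in\partial\Gamma$. Lemma \ref{cancel} applied to $f\gamma_m$ gives
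$$
\langle f\gamma_m,\gamma_m^{-1}f^{-1}\rangle\rightarrow\infty.
$$
Now $f\gamma_m$ tends to $f\xi$, while $\gamma_m^{-1}f^{-1}$ stays at distance $\Vert f\Vert$ from $\gamma_m^{-1}$ and so tends to $\eta$. Hence $\xi=u\xi=v\xi=\eta$, a contradiction.

This proves the $U$-property unless $\Gamma$ is finite, in which case it is trivial, or has an infinite cyclic subgroup of finite index, generated by some $h$. In the last case $[h]_\infty>0$, since a subgroup of finite index is undistorted. Choose $g_1,\ldots,g_p$ whose inverses represent its left cosets. For every $\gamma$, some $g_i\gamma$ is a power $h^m$, and then
$$
\Vert\gamma\Vert\leqslant\vert m\vert\,\Vert h\Vert+\Vert g_i\Vert=\frac{\Vert h\Vert}{[h]_\infty}\,[g_i\gamma]_\infty+\Vert g_i\Vert.
$$
\qed

\end{document}
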